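\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof of the Non-Commutative Liv\v{s}ic Theorem]{A Short
  Proof of the Liv\v{s}ic Theorem for Lie Groups and Diffeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  De la Llave and Windsor showed that a H\"older cocycle over a
  transitive Anosov diffeomorphism or flow, with values in a Lie group
  or in $\diff^r(N)$, is a coboundary if it is trivial on periodic
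  orbits and satisfies a localization condition.

  We obtain all four cases from a single geometric series. A trivial
  periodic orbit can be traversed in either direction, and we always
  take the shorter one. For diffeomorphism groups the argument loses
  one derivative instead of three, and its localization condition does
  not depend on $r$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives one short argument for solving the coboundary equation
over a transitive Anosov diffeomorphism or flow $f^t$ of a manifold $M$.
Given a cocycle $\Phi$ with values in a group $G$, the problem is to find
$\phi : M \to G$ with
\begin{equation}\label{cob}
  \Phi(x,t) = \phi(f^t x)\, \phi(x)^{-1}.
\end{equation}
A solution can exist only if $\Phi(p,t) = \Id$ whenever $f^t p = p$. In
that case one says that the \emph{periodic orbit obstruction} vanishes.

Liv\v{s}ic \cite{Liv71,Liv72} proved that this condition is sufficient
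for H\"older cocycles in commutative groups, and for Lie group valued
cocycles close to the identity. Closeness to the identity can be relaxed
to a \emph{localization} condition, which asks that the cocycle distort
the group more slowly than $f^t$ contracts; see \cite{Sch99,PW01,KN11},
and \cite{BN98} for Banach algebras. Diffeomorphism groups were first
treated by Ni\c{t}ic\u{a} and T\"or\"ok \cite{NT95}. De la Llave and
Windsor \cite{LW10} reached $\diff^r(N)$ for every compact $N$, with a
solution in $\diff^{r-3}(N)$. Their main theorem is
\cite[Theorem 5.6]{LW10}, for flows. Its companions are Theorem 5.8, for
discrete time, and Theorems 3.1 and 3.4, for Lie groups. (We use the
numbering of the 2007 preprint.)

In discrete time much more is now known. The lost derivatives were
recovered in \cite{LW11}. Localization was removed by Kalinin
\cite{Kal11} for matrices, by Grabarnik and Guysinsky \cite{GG} for
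Banach rings, and by Kocsard and Potrie \cite{KP16} and Avila, Kocsard
and Liu \cite{AKL18} for diffeomorphism groups. These last four papers
rely on Lyapunov exponents. For diffeomorphism groups they also use
invariant foliations and, in general dimension, Pesin theory. Two
localized diffeomorphism valued cocycles can be compared by means of
holonomies \cite{BK16,Sad26}.

We keep a localization hypothesis and aim at the simplest proof. The
outer scheme is Liv\v{s}ic's: close up an almost periodic orbit segment,
show that the cocycle along it is near the identity, and extend from a
dense orbit. The difficulty is that an error made at time $t$ gets
conjugated by the cocycle, at a cost that grows with $t$, whereas on a
segment of length $T$ the errors decay only up to time $T/2$. In
\cite{LW10}, and again in \cite{Kal11}, this is handled with a third
orbit. It is compared with the periodic orbit in forward time and with
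the given orbit in backward time, and the two estimates are then joined.

No third orbit is needed. If $p$ has period $P$ and $\Phi(p,P) = \Id$,
then
\[
  \Phi(p,t) = \Phi(p,t-P).
\]
The cost of conjugating by $\Phi(p,t)$ is therefore governed by
$\min(t,P-t)$, which is also what governs the decay of the errors. One
sum suffices, as in the commutative case \cite[\S 19.2]{KH95}. A similar
passage to the complementary arc of a periodic orbit is used in \cite{GG}
to estimate growth rates. We have not seen it used for the closing
estimate.

The resulting Theorem \ref{general} asks that right translations be
Lipschitz, but not left translations. (An abstract theorem of Guysinsky,
quoted in \cite{GG}, asks for both.) This is what makes it apply directly
to diffeomorphism groups. Once $N$ is embedded in a Euclidean space,
right translation is a bounded \emph{linear} operator on $C^k$ functions,
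a standard fact \cite{LO99}, and the ordinary $C^k$ norm serves as the
metric. The path metric and the five preparatory lemmas of
\cite[\S 5]{LW10} give way to two short lemmas, and flows are treated
together with diffeomorphisms. The closing lemma is the only result of
hyperbolic dynamics that the proof uses.

The main result is Theorem \ref{main}. Its proof consists of Section
\ref{sec:general} and Sections \ref{sec:norms}--\ref{sec:main}. Lie groups
are dealt with in Section \ref{sec:lie}. We do not discuss the results of
\cite{LW10} on conformal structures.

\section{Preliminaries on Anosov systems}

\subsection{Definitions}

All manifolds are without boundary. Time ranges over $\Z$ for a
diffeomorphism and over $\R$ for a flow.

\begin{defn}
  A $C^1$ diffeomorphism or flow $f^t$ of a compact Riemannian manifold
  $M$ is Anosov with rate $\mu > 0$ if $TM$ is the direct sum of
  invariant bundles $E^s$, $E^u$ and, for a flow, the flow direction,
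  and if
  \[
    \|Df^t|_{E^s}\|,\ \|Df^{-t}|_{E^u}\| \le C e^{-\mu t}
    \qquad (t \ge 0).
  \]
\end{defn}

A system called $\lambda$-hyperbolic in \cite{LW10} has rate
$\mu = \log(1/\lambda)$ in discrete time and $\mu = \lambda$ in continuous
time. From now on $f^t$ is a topologically transitive Anosov system with
rate $\mu$. In particular, some orbit accumulates at every point of $M$
as $t \to +\infty$. We fix $0 < \alpha \le 1$. The letter $C$ stands for
constants that may change from line to line and do not depend on points
or times.

\subsection{The Anosov Closing Lemma}

\begin{lemma}\label{closing}
  Let $0 < \nu < \mu$. There are $\delta_0, T_0, C_0 > 0$ with the
  following property. If $T \ge T_0$ and
  $\delta := d_M(x,f^Tx) \le \delta_0$, then there are $p \in M$ and
  $P > 0$ with $f^Pp = p$, $|P-T| \le C_0 \delta$, and
  \[
    d_M(f^tx,f^tp) \le C_0\, \delta\, e^{-\nu \min(t,T-t)}
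    \qquad (0 \le t \le T).
  \]
\end{lemma}

This is classical. For diffeomorphisms, where $P = T$, see
\cite[Corollary 6.4.17]{KH95}. For flows see
\cite[Corollary 18.1.8]{KH95} and \cite[Proposition 6.2.4]{FH19}; the
combined statement is recorded in \cite[\S 3.1]{GL} and, with the explicit
rate, in \cite[proof of Lemma 3.3]{PS25}.

\subsection{Cocycles}

A cocycle is a map $(x,t) \mapsto \Phi(x,t) \in G$ satisfying
\[
  \Phi(x,s+t) = \Phi(f^tx,s)\, \Phi(x,t).
\]
Thus $\Phi(x,t)^{-1} = \Phi(f^tx,-t)$. In discrete time its
\emph{generator} is $\eta(x) = \Phi(x,1)$. In continuous time we say that
$\eta$ generates $\Phi$ if
\[
  \frac{d}{dt} \Phi(x,t) = \eta(f^tx)\, \Phi(x,t), \qquad \Phi(x,0) = \Id.
\]
For a Lie group, $\eta$ takes values in the Lie algebra $\mathfrak{g}$ and
the product is right translation. For $\diff^r(N)$, it takes values in the
space $\mathfrak{X}^r(N)$ of $C^r$ vector fields and the product is
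composition.

\section{Liv\v{s}ic Theory for Cocycles in Metric Groups}
\label{sec:general}

Let $G$ be a topological group whose topology comes from a metric $d_G$,
and write $|g| = d_G(g,\Id)$. We assume that there are $\epsilon, L > 0$
such that:
\begin{enumerate}
\item[(G)] The ball $B = \{ g : |g| \le \epsilon \}$ is complete. Every
  right translation $h \mapsto hg$ is Lipschitz, with constant at most
  $L$ when $g \in B$.
\end{enumerate}

\begin{theorem}\label{general}
  Let $G$ satisfy {\rm (G)}, and let $\Phi$ be a $G$-valued cocycle over
  $f^t$. Assume that there are $K > 0$ and $\theta \ge 0$ such that, for
  all $x,y \in M$,
  \begin{gather}
    |\Phi(x,s)\Phi(y,s)^{-1}| \le K d_M(x,y)^\alpha, \quad
    |\Phi(x,\pm s)| \le K s \qquad (0 \le s \le 1), \label{holder} \\
    |\Phi(x,t)^{-1} g\, \Phi(x,t)| \le K e^{\theta |t|}\, |g|
    \qquad (g \in B, \text{ all } t). \label{local}
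  \end{gather}
  Assume also:
  \begin{enumerate}
  \item (Periodic orbits) $\Phi(p,t) = \Id$ whenever $f^tp = p$.
  \item (Hyperbolicity) $\theta < \alpha \mu$.
  \end{enumerate}
  Then \eqref{cob} has a solution $\phi \in C^\alpha(M,G)$. Every
  continuous solution is of the form $\phi \cdot g$ with $g \in G$.
\end{theorem}

\begin{proof}
  Fix $\nu < \mu$ with $\beta := \alpha\nu - \theta > 0$. We first find
  $\delta_1, C_1 > 0$ such that
  \begin{equation}\label{key}
    |\Phi(x,T)| \le C_1 \delta^\alpha \quad \text{if } T \ge T_0
    \text{ and } \delta := d_M(x,f^Tx) \le \delta_1.
  \end{equation}
  Take $p$ and $P$ from Lemma \ref{closing}, with $\delta_1$ so small
  that $|P-T| \le 1$, and put $m(t) = \min(t,T-t)$. Since
  $\Phi(p,P) = \Id$, we have $\Phi(p,t) = \Phi(p,t-P)$. Applying
  \eqref{local} at whichever of the times $t$ and $t-P$ is nearer to
  zero gives
  \begin{equation}\label{short}
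    |\Phi(p,t)^{-1} g\, \Phi(p,t)| \le C e^{\theta m(t)} |g|
    \qquad (g \in B,\ 0 \le t \le T).
  \end{equation}

  Let $n = \lceil T \rceil$. For $0 \le i < n$ put $s_i = \min(1,T-i)$ and
  \[
    e_i = \Phi(f^ix,s_i)\, \Phi(f^ip,s_i)^{-1}, \qquad
    h_i = \Phi(p,i+s_i)^{-1} e_i\, \Phi(p,i+s_i).
  \]
  By the cocycle identity, left multiplication by $h_i$ takes
  $\Phi(p,t)^{-1}\Phi(x,t)$ from its value at $t = i$ to its value at
  $t = i+s_i$. Hence
  \[
    \Phi(x,T) = h_n h_{n-1} \cdots h_0, \qquad \text{where }
    h_n := \Phi(p,T) = \Phi(p,T-P).
  \]
  By \eqref{holder} and Lemma \ref{closing}, $|h_n| \le C\delta$ and
  $|e_i| \le C \delta^\alpha e^{-\alpha\nu m(i)}$. So $e_i \in B$ if
  $\delta_1$ is small, and \eqref{short} gives
  \[
    \sum_{i=0}^{n} |h_i| \le C\delta
    + C \delta^\alpha \sum_{i=0}^{n-1} e^{-\beta m(i)}
    \le C_2\, \delta^\alpha .
  \]
  For $g \in B$ we have $|hg| \le d_G(hg,g) + |g| \le L|h| + |g|$. Put
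  $C_1 = LC_2$ and require $C_1 \delta_1^\alpha \le \epsilon$. Induction
  on $j$ then shows that $h_j \cdots h_0$ stays in $B$ and that
  $|h_j \cdots h_0| \le L \sum_{i \le j} |h_i|$. The case $j = n$ is
  \eqref{key}.

  Now let $x_t = f^t x_0$ be an orbit that accumulates everywhere as
  $t \to +\infty$, and let $g_t = \Phi(x_0,t)$. We claim that
  \begin{equation}\label{limit}
    \phi(y) = \lim_{t \to +\infty,\ x_t \to y} g_t
  \end{equation}
  exists and is H\"older. Fix $s$, let $U$ be the open ball of radius
  $\delta_1/2$ about $x_s$, and put $\psi_t = g_t g_s^{-1}$. If
  $t \ge s+T_0$ and $x_t \in U$, then $\psi_t = \Phi(x_s,t-s)$ lies in
  $B$ by \eqref{key}. If moreover $t' \ge t+T_0$ and $x_{t'} \in U$, then
  \[
    d_G(\psi_{t'},\psi_t) = d_G\bigl( \Phi(x_t,t'-t)\, \psi_t, \psi_t \bigr)
    \le L C_1\, d_M(x_t,x_{t'})^\alpha .
  \]
  Any two large times can be compared through a much later third one. So
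  $\psi_t$ is Cauchy as $t \to +\infty$ and $x_t \to y \in U$. It
  converges because $B$ is complete, and the limit is $\alpha$-H\"older
  in $y$. Right translation by $g_s$ is Lipschitz, so \eqref{limit}
  exists and is $\alpha$-H\"older on $U$. The balls $U$ cover the compact
  manifold $M$, and the claim follows.

  For $0 \le \tau \le 1$ the map $\Phi(\cdot,\tau)$ is continuous by
  \eqref{holder}. Passing to the limit in
  $g_{t+\tau} = \Phi(x_t,\tau)\, g_t$ gives \eqref{cob} for these times,
  and the cocycle identity gives it for all times. If $\hat\phi$ is
  another continuous solution, then $\phi^{-1}\hat\phi$ is constant along
  the dense orbit, hence constant.
\end{proof}

\section{Verifying Localization in Lie Groups}
\label{sec:lie}

\begin{theorem}\label{lie}
  Let $G$ be a Lie group, and let $\Phi$ be generated by
  $\eta \in C^\alpha(M,G)$ or by $\eta \in C^\alpha(M,\mathfrak{g})$.
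  Assume:
  \begin{enumerate}
  \item (Periodic orbits) $\Phi(p,t) = \Id$ whenever $f^tp = p$.
  \item (Hyperbolicity) $\|\Ad \Phi(x,t)^{-1}\| \le K e^{\theta|t|}$ for
    all $x$ and $t$, where $0 \le \theta < \alpha\mu$.
  \end{enumerate}
  Then \eqref{cob} has a solution $\phi \in C^\alpha(M,G)$, unique among
  continuous solutions up to right multiplication by a constant.
\end{theorem}

\begin{rem}
  Theorems 3.1 and 3.4 of \cite{LW10} assume such a bound for the
  derivative of $g \mapsto \Phi(x,t)^{-1} g\, \Phi(y,t)$ at or near the
  identity, for all $x,y$ and in some Riemannian metric. Taking $y = x$
  and $g = \Id$ gives {\rm (2)}, so both theorems follow. H\"older
  continuity of a map from $M$ to $G$ does not depend on the Riemannian
  metric.
\end{rem}

\begin{proof}
  Let $d_G$ be the minimum of $1$ and a right invariant Riemannian
  distance. Then (G) holds with $\epsilon = 1/2$ and $L = 1$. The map
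  $g \mapsto h^{-1}gh$ stretches curves by a factor of at most
  $\|\Ad h^{-1}\|$, which gives \eqref{local}. In discrete time
  \eqref{holder} is the hypothesis on $\eta$. In continuous time
  $\Phi(x,\cdot)$ has bounded speed, and the curve
  $\tau \mapsto \Phi(f^\tau y,s-\tau)\, \Phi(x,\tau)$, $0 \le \tau \le s$,
  joins $\Phi(y,s)$ to $\Phi(x,s)$ with speed
  \[
    \bigl\| \Ad \Phi(f^\tau y,s-\tau)
    \bigl( \eta(f^\tau x) - \eta(f^\tau y) \bigr) \bigr\|
    \le C\, d_M(x,y)^\alpha .
  \]
  So \eqref{holder} holds, and Theorem \ref{general} applies.
\end{proof}

\section{Liv\v{s}ic Theory in Diffeomorphism Groups}

\subsection{The Metric on $\diff^k(N)$}
\label{sec:norms}

Let $N$ be a compact Riemannian manifold, smoothly embedded in $\R^q$.
For $u : N \to \R^q$ put
\[
  [u]_i = \max_N \|\nabla^i u\|, \qquad \|u\|_j = [u]_0 + \dots + [u]_j,
\]
where $\nabla^i u$ is the $i$-th covariant derivative, with its norm as a
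multilinear map. A map $g : N \to N$ is in particular an $\R^q$-valued
function, and $\Id$ is the inclusion. We give the topological group
$\diff^k(N)$, $k \ge 1$, the metric $\|g-h\|_k$. We write
$\Lip g = \max \|Dg\|$, measured in the Riemannian metric of $N$.

\begin{lemma}\label{comp}
  \begin{enumerate}
  \item[{\rm a)}] If $g : N \to N$ ranges over a bounded subset of $C^j$,
    then $[u \circ g]_0 \le [u]_0$ and
    \[
      [u \circ g]_i \le (\Lip g)^i\, [u]_i + C \|u\|_{i-1}
      \qquad (1 \le i \le j).
    \]
    In particular $\|u \circ g\|_j \le C \|u\|_j$.
  \item[{\rm b)}] If $g : N \to N$ and $\|g - \Id\|_k \le 1$, then
    \[
      \|u \circ g - u\|_k \le C\, \|u\|_{k+1}\, \|g - \Id\|_k .
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  a) By the chain rule, $\nabla^i(u \circ g)$ is
  $(\nabla^i u \circ g)(Dg,\dots,Dg)$ plus terms that are linear in lower
  derivatives of $u$. Their coefficients are polynomials in the
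  derivatives of $g$ of order at most $i$.

  b) Using a tubular neighborhood and a cutoff, extend $u$ to $\tilde u$
  on $\R^q$ with $C^{k+1}$ norm at most $C\|u\|_{k+1}$. With
  $v = g - \Id$,
  \[
    u \circ g - u = \int_0^1
    \bigl( D\tilde u \circ (\Id + \tau v) \bigr)\, v \; d\tau .
  \]
  The maps $\Id + \tau v$ are bounded in $C^k$, so the chain and product
  rules bound the integrand in $C^k$ by $C \|u\|_{k+1} \|v\|_k$.
\end{proof}

\subsection{A Preliminary Estimate}

In the rest of the paper $r \ge 2$, and $\Phi$ is generated by
$\eta \in C^\alpha(M,\diff^r(N))$ or by
$\eta \in C^\alpha(M,\mathfrak{X}^r(N))$. For each $S$ the maps
$\Phi(x,s)$ with $x \in M$ and $|s| \le S$ form a bounded subset of $C^r$.
This follows from compactness in discrete time, and from differentiable
dependence on initial conditions in continuous time.

\begin{lemma}\label{growth}
  Suppose that $\Lip \Phi(x,t) \le K e^{a|t|}$ for all $x$ and $t$, and
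  let $b > a \ge 0$. Then
  \[
    \|u \circ \Phi(x,t)\|_j \le C e^{jb|t|} \|u\|_j \qquad (1 \le j \le r).
  \]
\end{lemma}

\begin{proof}
  Choose an integer $S \ge 1$ with $\Lambda := Ke^{aS} < e^{bS}$, and note
  that $\Lambda \ge 1$. For $0 < \sigma \le 1$ consider the equivalent
  norm $\|u\|_* = \sum_{i \le j} \sigma^i [u]_i$. If $g = \Phi(x,s)$ with
  $|s| \le S$, Lemma \ref{comp} a) gives
  \[
    \|u \circ g\|_* \le (\Lambda^j + C\sigma)\, \|u\|_*,
  \]
  with $C$ independent of $\sigma$. Fix $\sigma$ so that
  $\Lambda^j + C\sigma \le e^{jbS}$. The result follows, because
  $\Phi(x,t)$ is a composition of at most $|t|/S + 1$ such maps $g$.
\end{proof}

\subsection{The Main Theorem}
\label{sec:main}

\begin{theorem}\label{main}
  Let $f^t$ be a $C^1$ topologically transitive Anosov diffeomorphism or
  flow with rate $\mu$, let $N$ be a compact Riemannian manifold, and let
  $r \ge 2$. Let $\Phi$ be generated by $\eta \in C^\alpha(M,\diff^r(N))$
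  or by $\eta \in C^\alpha(M,\mathfrak{X}^r(N))$, respectively. Assume:
  \begin{enumerate}
  \item (Periodic orbits) $\Phi(p,t) = \Id$ whenever $f^tp = p$.
  \item (Hyperbolicity) $\Lip \Phi(x,t) \le K e^{a|t|}$ for all $x$ and
    $t$, where $0 \le 3a < \alpha\mu$.
  \end{enumerate}
  Then \eqref{cob} has a solution $\phi \in C^\alpha(M,\diff^{r-1}(N))$.
\end{theorem}

\begin{proof}
  We show that Theorem \ref{general} applies to $G = \diff^k(N)$ whenever
  $1 \le k \le r-1$ and $(2k+1)a < \alpha\mu$.

  Choose $\epsilon \le 1$ so that every map $g : N \to N$ with
  $\|g - \Id\|_k \le \epsilon$ is a diffeomorphism. Then $B$ is closed in
  the Banach space $C^k(N,\R^q)$, hence complete. Right translation by
  $g$ is a restriction of the linear operator $u \mapsto u \circ g$, so
  (G) follows from Lemma \ref{comp} a).

  Take $b > a$ with $\theta := (2k+1)b < \alpha\mu$. Let $g \in B$ and
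  $\Psi = \Phi(x,t)$. Lemma \ref{growth}, applied to $u = \Id$ and
  $\Psi^{-1} = \Phi(f^tx,-t)$, gives
  $\|\Psi^{-1}\|_{k+1} \le C e^{(k+1)b|t|}$. By Lemma \ref{growth} again
  and Lemma \ref{comp} b),
  \begin{align*}
    |\Psi^{-1} g\, \Psi|
    &= \bigl\| (\Psi^{-1} \circ g - \Psi^{-1}) \circ \Psi \bigr\|_k \\
    &\le C e^{kb|t|}\, \|\Psi^{-1}\|_{k+1}\, |g|
    \le C e^{\theta|t|}\, |g| .
  \end{align*}
  This is \eqref{local}.

  For $0 \le s \le 1$, Lemma \ref{comp} a) gives
  \[
    |\Phi(x,s)\Phi(y,s)^{-1}| \le C \|\Phi(x,s) - \Phi(y,s)\|_k .
  \]
  In discrete time \eqref{holder} now follows from the hypothesis on
  $\eta$. In continuous time put $A_\tau = \Phi(f^\tau y,s-\tau)$, so that
  $\partial_\tau A_\tau = -DA_\tau \cdot \eta(f^\tau y)$. Differentiating
  $A_\tau \circ \Phi(x,\tau)$ in $\tau$, we get
  \[
    \Phi(x,s) - \Phi(y,s) = \int_0^s
    \Bigl( DA_\tau \cdot \bigl( \eta(f^\tau x) - \eta(f^\tau y) \bigr) \Bigr)
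    \circ \Phi(x,\tau) \, d\tau .
  \]
  Since $k+1 \le r$, the integrand has $C^k$ norm at most
  $C d_M(x,y)^\alpha$. Also $\partial_t \Phi = \eta \circ \Phi$ is bounded
  in $C^k$ for $|t| \le 1$. So \eqref{holder} holds in this case too.

  By hypothesis (2) we may take $k = 1$, and we obtain a continuous
  solution $\phi : M \to \diff^1(N)$. As $M$ is compact, \eqref{cob} shows
  that $\Lip \Phi(x,t)$ is bounded. Thus (2) holds with $a = 0$, and we
  may take $k = r-1$.
\end{proof}

\begin{rem}
  Theorem 5.6 of \cite{LW10} concerns flows and assumes
  \[
    (2r-1)(\rho_1 + \kappa\rho_0) < \lambda\alpha,
  \]
  where $\rho_1 = \max_x \max_N \|\nabla \eta(x)\|$ and
  $\kappa\rho_0 \ge 0$. Gronwall's inequality for the variational equation
  $\nabla_t (D\Phi\, v) = \nabla_{D\Phi\, v}\, \eta$ gives
  $\Lip \Phi(x,t) \le e^{\rho_1|t|}$. Since $2r-1 \ge 3$, hypothesis
  {\rm (2)} holds with $a = \rho_1$.

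  H\"older continuity is measured in \cite{LW10} by a path metric $d_k$,
  which is locally Lipschitz equivalent to
  $\|g-h\|_k + \|g^{-1}-h^{-1}\|_k$; see \cite[\S 2.2]{Sad26}. Maps that
  are H\"older for $d_r$ are thus H\"older in our sense. For the
  conclusion, write $g^{-1} - h^{-1} = g^{-1} - g^{-1} \circ (gh^{-1})$.
  Lemma \ref{comp} then shows that $x \mapsto \phi(x)^{-1}$ is
  $\alpha$-H\"older in $C^{r-2}$. So $\phi$ is $\alpha$-H\"older for
  $d_{r-2}$, and in particular for $d_{r-3}$, which is the conclusion
  of \cite{LW10}.
\end{rem}

\subsection{The Hypothesis in Discrete Time}

Theorem 5.8 of \cite{LW10} assumes $r \ge 3$ implicitly, and
$\rho^{2r-1}\lambda^\alpha < 1$. In its proof $\rho$ bounds both
$\Lip \eta(x)$ and $\Lip \eta(x)^{-1}$. With that meaning, the theorem
follows from Theorem \ref{main} with $a = \log\rho$. The statement,
however, mentions only $\Lip \eta(x)$. The next proposition, which is not
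used elsewhere, shows that Theorem \ref{main} covers this literal reading
as well.

We need the specification property \cite[\S 18.3]{KH95}: for each small
$\epsilon'$ there is $L_0$ such that every orbit segment of length $m$ is
$\epsilon'$-shadowed by a periodic orbit of period between $m$ and
$m+L_0$. For each $\nu < \mu$, the distance at time $i$ is then at most
$Ce^{-\nu \min(i,m-i)}$ \cite[Proposition 6.4.16]{KH95}.

\begin{prop}
  In discrete time, suppose that the periodic orbit obstruction vanishes
  and that $\rho = \max_x \Lip \eta(x)$ satisfies $4\log\rho < \alpha\mu$.
  Then for every $a > \log\rho$ we have $\Lip \Phi(x,n) \le C e^{a|n|}$
  for all $x \in M$ and $n \in \Z$.
\end{prop}

\begin{proof}
  Note that $\rho \ge 1$, since $N$ has finite volume. Let $a_-$ be the
  exponential growth rate of the submultiplicative sequence
  $\max_x \Lip \Phi(x,n)^{-1}$, $n \ge 1$. It suffices to show that
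  $a_- \le \log\rho$. Suppose not. Fix $\nu < \mu$ with
  $\gamma := \alpha\nu/2 - 2\log\rho > 0$, and fix $b$ with
  $a_- < b < a_- + \gamma/2$.

  Given $x$ and $n \ge 1$, shadow the orbit of $x$ from time
  $-\lceil n/2 \rceil$ to time $n + \lceil n/2 \rceil$. This yields a
  point $p$ of period $P$, with $n \le P \le 2n+C$, such that
  $d_M(f^ix,f^ip) \le Ce^{-\nu n/2}$ for $0 \le i \le n$. Put
  \[
    F = \Phi(x,n)^{-1}, \qquad F' = \Phi(p,n)^{-1} = \Phi(f^np,P-n).
  \]
  Then $\Lip F' \le C\rho^n$. Changing one factor at a time gives
  \[
    \|\Phi(x,n) - \Phi(p,n)\|_0 \le Cn\rho^n e^{-\alpha\nu n/2},
  \]
  and therefore
  \[
    \|F-F'\|_0 = \|F' \circ \Phi(p,n) - F' \circ \Phi(x,n)\|_0
    \le Cne^{-\gamma n}.
  \]
  Since $b > a_- > \log\rho$, Lemma \ref{growth} gives
  $\|F-F'\|_2 \le Ce^{2bn}$. The interpolation inequality
  $\|u\|_1^2 \le C\|u\|_0\|u\|_2$ now yields
  \[
    \Lip F \le C\rho^n + C\sqrt{n}\, e^{(b-\gamma/2)n}.
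  \]
  Hence $a_- \le \max(\log\rho,\, b-\gamma/2) < a_-$, a contradiction.
\end{proof}

\end{document}
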